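# Maximum work of a Bose-Hubbard quantum thermal machine

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest work output of the six-stroke Bose-Hubbard engine recently introduced by Isaule *et al.*, who studied it numerically for a few bosons on a chain. Our treatment is analytical and covers any particle number, any lattice of bounded coordination, and all repulsive interactions. If the thermal energy of the hot bath is at least the bandwidth, the work per atom is below $2\ln2\,k_B(T_h-T_c)$. This limit of two bits per atom is sharp. A cycle can approach it only by being heated near unit filling at Mott-insulating repulsion and then lowering the interaction. We also construct cycles with nonzero tunneling and finite interactions that come arbitrarily close to the limit while running at exactly the Carnot efficiency. Exchanging the two interactions gives an optimal refrigerator.

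## I. Introduction

Tunable interactions give cold-atom thermal machines a control parameter beyond the volume of the gas. This idea underlies the Pauli engine [1] and the hybrid Otto cycles that followed it, which add two isothermal interaction strokes to the usual four. Such cycles can reach the Carnot efficiency in the Lieb-Liniger gas [2] and, with nonvanishing work, across the BCS-BEC crossover [3].

On a lattice, commensurability provides a further resource, as shown by Fogarty and Busch [4]. Most recently, Isaule *et al.* [5] ran the hybrid cycle on a Bose-Hubbard chain. By exact diagonalization for a few bosons, they found that the best of their protocols compresses the gas into a Mott insulator (MI) and then switches the repulsion off. With baths at $0.2J$ and $4J$, where $J$ is the tunneling, their reference cycle delivers about $2.5J$ per atom. The efficiency of this protocol levels off near $0.85$, against a Carnot value of $0.95$. That study does not settle how much work the machine can give, whether the MI remains the best choice in large systems and higher dimensions, or whether the gap to Carnot can be closed.

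A useful guide comes from engines powered by level degeneracy [6,7]. They alternate between a nondegenerate and a degenerate lowest level, and approach the Carnot efficiency when the other levels are frozen out. At zero tunneling and unit filling, switching off the repulsion is an instance of this known mechanism. However, counting states does not optimize the lattice engine. The Hilbert space grows without bound with the lattice size, and at finite tunneling the model is not solvable.

In this work, we prove a sharp limit on the work that holds for all lattice sizes and repulsive interactions. We show that approaching it requires the MI and a decreasing interaction. We then show that the limit can be approached by exactly reversible cycles, so that maximum work costs no efficiency.

Sections II and III define the medium and the cycle. Section IV gives the results for the engine and the refrigerator, and Sec. V concludes. The many-body estimates are proved in the appendices.

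## II. Model

We take $N\geq2$ bosons on a finite connected lattice of $M$ sites, each with at most $z$ neighbors ($z\geq2$). The Hamiltonian is [8]

$$
\hat H=-J\hat K+U\hat P,\qquad \hat K=\sum_i\sum_{j\sim i}\hat a_i^\dagger\hat a_j,\qquad \hat P=\frac12\sum_i\hat n_i(\hat n_i-1), \tag{1}
$$

with $J>0$ and $U\geq0$. Here $j\sim i$ runs over the neighbors of $i$, and $\|\hat K\|\leq zN$. The chain of Ref. [5] has $z=2$. We set $k_B=1$ and, at temperature $T=1/\beta$, write $x=\beta zJ$ and $u=\beta U$.

The dimension of the Hilbert space satisfies

$$
\Omega(M)=\binom{N+M-1}{N},\qquad \frac{\Omega(M+1)}{\Omega(M)}=1+\frac NM,\qquad \frac{4^N}{4\sqrt N}\leq\Omega(N)<4^N. \tag{2}
$$

We denote the canonical partition function by $Z$, the free energy by $\mathcal F=-T\ln Z$, and the entropy by $S$. We also need the min-entropy of the Gibbs state,

$$
S_{\min}=\ln Z+\beta E_0\geq0, \tag{3}
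$$

where $E_0$ is the ground-state energy.

## III. Cycle

We use the cycle of Ref. [5], with baths at $0<T_c<T_h$, lattice sizes $M_i$ and $M_f$, and interactions $U_i$ and $U_f$. It passes through the six Gibbs states of Table I.

**Table I.** Parameters of the six states.

| State | A | B | C | D | E | F |
|---|---|---|---|---|---|---|
| $T$ | $T_c$ | $T_B$ | $T_h$ | $T_h$ | $T_E$ | $T_c$ |
| $M$ | $M_i$ | $M_f$ | $M_f$ | $M_f$ | $M_i$ | $M_i$ |
| $U$ | $U_i$ | $U_i$ | $U_i$ | $U_f$ | $U_f$ | $U_f$ |

There are three kinds of strokes.

1. *Compression and expansion* (A→B, D→E). No heat flows, and $T_B$ and $T_E$ are fixed by $S_B=S_A$ and $S_E=S_D$.
2. *Thermalization* (B→C, E→F). The Hamiltonian is constant, so the heat equals the energy change.
3. *Interaction change* (C→D, F→A). The gas stays in equilibrium with a bath and absorbs the heat $T\Delta S$.

The heats taken from the two baths are therefore

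$$
Q_h=\langle\hat H\rangle_C-\langle\hat H\rangle_B+T_h(S_D-S_C),\qquad
Q_c=\langle\hat H\rangle_F-\langle\hat H\rangle_E+T_c(S_A-S_F). \tag{4}
$$

The work output is $\mathcal W=Q_h+Q_c$, and the efficiency is $\eta=\mathcal W/Q_h$. We write $\Delta T=T_h-T_c$ and $\eta_C=\Delta T/T_h$.

A Gibbs state minimizes the free energy, so $Q_h\leq T_h(S_D-S_A)$ and $Q_c\leq T_c(S_A-S_D)$. Hence

$$
\mathcal W\leq\eta_C\,Q_h. \tag{5}
$$

Moreover, $Q_h=T_hS_D+\mathcal F_C-\langle\hat H\rangle_B$. States B and C share a Hamiltonian, and $\langle\hat H\rangle_B$ is at least its ground-state energy. This gives

$$
Q_h/T_h\leq S_D-S_{\min,C}\leq\ln\Omega(M_f)-S_{\min,C}. \tag{6}
$$

The last expression does not depend on $T_c$, $M_i$, or $U_f$.

## IV. Results

### A. Engine performance

#### 1. Dependence on the compression

Adding sites raises the first term in Eq. (6), but it also adds holes, which raise the second. Our central estimate says that the holes win. For $x\leq1/2$, every $M$, and every $U\geq0$,

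$$
\ln\Omega(M)-S_{\min}\leq\max\Big\{\ln\Omega(N)-\frac{|M-N|}{10},\;N\Big(\ln4-\frac1{50}\Big)\Big\}. \tag{7}
$$

It is proved in App. B. Together with Eqs. (2), (5), and (6), it gives our first result.

**Result 1.** *If $T_h\geq2zJ$, then for all $T_c$, $M_i$, $M_f$, $U_i$, and $U_f$,*

$$
Q_h<NT_h\ln4,\qquad \mathcal W<N\Delta T\ln4. \tag{8}
$$

*If in addition $N\geq210$ or $T_h\geq50zJ$, then*

$$
\mathcal W\leq\Delta T\ln\binom{2N-1}{N}. \tag{9}
$$

For $N\geq210$, Eq. (9) follows because $\ln(4\sqrt N)\leq N/50$. Smaller $N$ are treated in App. B. The condition $T_h\geq2zJ$ includes the reference point $T_h=4J$ of Ref. [5].

These bounds use only equilibrium at C and the Clausius inequality for the other strokes. They therefore also hold when the size and interaction changes take a finite time.

To show that they are sharp, we use two entropy estimates from App. A, valid for $x\leq1/2$:

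$$
S\geq\ln\Omega(M)-(u+x)N\qquad(M\geq N), \tag{10}
$$

$$
S\leq N\omega(u),\qquad\omega(u)=\frac{3+4\ln u}{u}\qquad(M=N,\ u\geq2). \tag{11}
$$

On $u\geq2$, the function $\omega$ decreases to zero.

Take $M_i=M_f=N$, $U_f=0$, and $U_i\geq2T_h$. Then B coincides with A and E with D, so

$$
\mathcal W=(\mathcal F_F-\mathcal F_D)-(\mathcal F_A-\mathcal F_C).
$$

We have $\mathcal F_F\geq-zJN-T_c\ln\Omega(N)$. The maximally mixed trial state gives $\mathcal F_D\leq-T_h\ln\Omega(N)$. Finally, $\mathcal F_A-\mathcal F_C=\int_{T_c}^{T_h}S\,dT\leq\Delta T\,S_C$. Thus

$$
\mathcal W\geq\Delta T\,[\ln\Omega(N)-N\omega(U_i/T_h)]-zJN. \tag{12}
$$

Under the conditions of Eq. (9), the supremum over sizes and interactions at fixed $J$ therefore obeys

$$
\Delta T\ln\binom{2N-1}{N}-zJN\;\leq\;\sup\mathcal W\;\leq\;\Delta T\ln\binom{2N-1}{N}. \tag{13}
$$

When the tunneling is optimized too, Eq. (9) is the exact supremum.

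#### 2. Dependence on the interaction

The same estimates identify the cycles that come near the limit.

**Result 2.** *Let $T_h\geq2zJ$, and suppose that $\mathcal W\geq N\Delta T(\ln4-\epsilon)$ with $\epsilon\leq10^{-3}$. Then*

$$
|M_f-N|\leq10\epsilon N,\qquad U_f<4T_h<U_i,\qquad \eta\geq(1-\epsilon)\eta_C. \tag{14}
$$

The proof is in App. B. In particular, $U_i>8zJ$, which lies beyond the tip of the mean-field Mott lobe at $5.83zJ$ [8].

Thus, near-maximal work requires heating the gas close to unit filling at insulating repulsion, and then decreasing the interaction. Cycles with fixed or increasing interactions stay a finite distance per atom below the limit, for every size and in every dimension.

#### 3. Thermodynamics

The cycle behind Eq. (12) reaches $\eta_C$ only in a limit. A small compression removes the remaining irreversibility at finite couplings.

**Result 3.** *Fix $0<T_c<T_h$ and $0<\epsilon<1$. Let $N$ be large enough and $zJ>0$ small enough, with thresholds that depend only on $T_c$, $T_h$, and $\epsilon$. Set*

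$$
M_i=N+\lceil3NzJ/T_c\rceil,\qquad M_f=N.
$$

*Then there are finite interactions $U_i>U_f>0$ for which*

$$
\eta=\eta_C,\qquad\mathcal W\geq N\Delta T(\ln4-\epsilon). \tag{15}
$$

*Proof.* As in a Carnot cycle, we make each adiabat end at the temperature of the next bath. Write $S(T,M,U)$ for the entropy and define

$$
m(U)=S(T_h,N,U)-S(T_c,M_i,U). \tag{16}
$$

Suppose that $U_i$ and $U_f$ are both zeros of $m$. The entropy increases strictly with temperature, so $T_B=T_h$ and $T_E=T_c$. Equation (4) then gives $\eta=\eta_C$ and $\mathcal W=\Delta T(S_D-S_C)$. We must find two zeros with very different entropies.

Set $u_1=\epsilon/4$, and choose $u_2\geq4$ with $\omega(u_2)\leq\epsilon/4$. We determine the sign of $m$ in three regimes.

- *At $U=0$.* For small $J$ we have $M_i\leq2N$, so each added site multiplies $\Omega$ by at least $3/2$. Since $3\ln(3/2)>1$, Eq. (10) gives $S(T_c,M_i,0)>\ln\Omega(N)$. Hence $m(0)<0$.
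- *At $U=u_1T_h$ and $U=u_2T_h$.* Appendix A shows that $S/N\to s(u)$ along any sequence with $N\to\infty$, $M/N\to1$, and $x\to0$, where $s$ is strictly decreasing. Hence $m(u_kT_h)/N\to s(u_k)-s(u_kT_h/T_c)>0$. Both values of $m$ are therefore positive for large $N$ and small $zJ$.
- *As $U\to\infty$ at fixed $N$ and $J$.* Each state tends to the Gibbs state of hard-core bosons. This is pure on $N$ sites and mixed on $M_i>N$ sites, so $m$ becomes negative.

By continuity, $m$ has zeros $U_f\in(0,u_1T_h)$ and $U_i\in(u_2T_h,\infty)$. Equations (10) and (11) give

$$
S_D-S_C\geq\ln\Omega(N)-N\Big(\frac\epsilon2+\frac{zJ}{T_h}\Big).
$$

By Eq. (2), this is at least $N(\ln4-\epsilon)$ for large $N$ and small $zJ$. ∎

The construction already works for six atoms. Take the baths of Ref. [5], $T_c=0.2J_0$ and $T_h=4J_0$, where $J_0$ is the tunneling used there, and compress from seven sites to six. At $J=0$, counting configurations by their number of pairs gives, with $w=e^{-u}$,

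$$
\begin{aligned}
Z_{M=6}&=1+30w+90w^2+80w^3+120w^4+75w^6+30w^7+30w^{10}+6w^{15},\\
Z_{M=7}&=7+105w+210w^2+175w^3+210w^4+126w^6+42w^7+42w^{10}+7w^{15}.
\end{aligned} \tag{17}
$$

**Table II.** Entropies $S=\ln Z+uw\,\partial_w\ln Z$ from Eq. (17).

| $U/T_h$ | 0 | 0.1 | 4 | 5 |
|---|---|---|---|---|
| $S(T_h,6,U)$ | 6.136 | 6.109 | 2.005 | 1.060 |
| $S(T_c,7,U)$ | 6.829 | 5.079 | 1.946 | 1.946 |

Table II shows that $m$ has zeros at $U_f/T_h\in(0,0.1)$ and $U_i/T_h\in(4,5)$. At $J=0$ the entropy decreases with $U$, so $S_D-S_C>4.1$. These strict inequalities persist for small $J>0$. Table III compares the resulting engines with that of Ref. [5].

**Table III.** Performance between baths at $0.2J_0$ and $4J_0$. Arrows denote limits.

| Cycle | $\mathcal W/(NJ_0)$ | $\eta$ |
|---|---|---|
| Ref. [5], few bosons, $J=J_0$, $U_i=10J_0$ | $\approx2.5$ | $\approx0.85$ |
| Eq. (17), $N=6$, small $J$ | $>2.59$ | exactly $0.95$ |
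| Eq. (12), $N=6$, $J\to0$, $U_i\to\infty$ | $\to3.89$ | $\to0.95$ |
| Result 3, $\epsilon\to0$ | $\to5.27$ | exactly $0.95$ |

If the tunneling is kept at $J=J_0$, Eq. (13) places the optimum of a long chain between $3.26J_0$ and $5.27J_0$ per atom.

#### 4. Dependence on the temperatures

Result 3 holds for every ratio $T_h/T_c>1$. The threshold $T_h\gtrsim3T_c$ observed in Ref. [5] is therefore specific to the parameters used there.

In contrast, some condition on $T_h/J$ is needed in Result 1. Take free bosons in cubic boxes at fixed $N$, and let $T_c\to0$, then $M_i\to\infty$, then $M_f\to\infty$. The excitation energies at B, E, and F vanish, so $\mathcal W$ tends to the thermal energy of a dilute classical gas at $T_h$. For $T_h\ll J$ this is $3NT_h/2$, which exceeds $NT_h\ln4$.

### B. Refrigeration cycle

The derivation of Eq. (6) applies equally to the cold bath and gives $Q_c/T_c\leq S_A-S_{\min,F}$. For $T_c\geq2zJ$, Eq. (7) then limits the heat removed per cycle to

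$$
Q_c<NT_c\ln4. \tag{18}
$$

Exchanging $U_i$ and $U_f$ in Result 3 keeps both at zeros of $m$ and reverses the signs of $Q_h$ and $Q_c$. The resulting refrigerator has $Q_c\geq NT_c(\ln4-\epsilon)$. Its coefficient of performance is exactly the Carnot value $T_c/\Delta T$.

Conversely, the first two conclusions of Result 2 are proved from a lower bound on the absorbed heat alone. Thus, for $T_c\geq2zJ$, any refrigerator with $Q_c\geq NT_c(\ln4-10^{-3})$ has $|M_i-N|\leq N/100$ and $U_i<4T_c<U_f$. Near-optimal refrigerators must increase the interaction after the compression, while near-optimal engines must decrease it.

## V. Conclusions

We have shown that the Bose-Hubbard machine carries less than two bits of entropy per atom out of any bath with $T\geq2zJ$. The corresponding limit on the work is sharp, can be approached only through the MI regime, and can be approached at exactly the Carnot efficiency. For near-optimal machines of any size and dimension, this proves the role of the insulator and the engine-refrigerator asymmetry seen numerically in Ref. [5]. Between the same baths, the optimal work per atom is about twice that of the reference cycle of that study.

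Our optimal cycles are quasistatic, use weak tunneling, and assume the single-band model, so we make no claim about power. At a prescribed $J$, Eq. (13) fixes the optimum only to within $zJN$. Closing that interval, and finding the limit for $T_h<2zJ$, remain open.

## Appendix A: Properties of the working medium

Throughout the appendices, $x\leq1/2$, $q=M-N$, and $v=M/N$. We drop the hats on single-site operators and write $P=\langle\hat P\rangle$. We define $Z_0=\operatorname{Tr}e^{-u\hat P}$. The Peierls inequality $\operatorname{Tr}e^{-A}\geq\sum_ke^{-A_{kk}}$ in the Fock basis, together with $\hat K\leq zN$, gives

$$
Z_0\leq Z\leq e^{xN}Z_0. \tag{A1}
$$

### 1. Ground-state energy

Split $a_i=c_i+d_i$, with $c_i=|0\rangle\langle1|_i$. Then $\hat N_0=\sum_ic_ic_i^\dagger$ counts empty sites, and $\hat N_2=\sum_id_i^\dagger d_i$ counts atoms on multiply occupied sites. They satisfy

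$$
\hat N_0=q+\sum_i\max(n_i-1,0)\leq q+\hat P,\qquad\hat N_2\leq2\hat P.
$$

For $i\neq j$, expanding $(c_i-c_j)(c_i-c_j)^\dagger\geq0$ gives $c_i^\dagger c_j+c_j^\dagger c_i\leq c_ic_i^\dagger+c_jc_j^\dagger$. The $c^\dagger c$ terms of $\hat K$ are therefore at most $z\hat N_0$. Likewise, $(d_i-d_j)^\dagger(d_i-d_j)\geq0$ bounds the $d^\dagger d$ terms by $z\hat N_2$.

For the mixed terms, put $b_i=\sum_{j\sim i}c_j$. The same inequality and $c_j^\dagger c_j\leq1-c_jc_j^\dagger$ give

$$
\sum_ib_i^\dagger b_i\leq\sum_i\sum_{j\sim i}\big[1+(z-2)c_jc_j^\dagger\big]\leq zM+z(z-2)\hat N_0.
$$

If $\langle\hat N_0\rangle\leq M/2$, the mean of the right side is at most $z^2M/2$. The Cauchy-Schwarz inequality then yields

$$
\Big|\sum_i\langle d_i^\dagger b_i\rangle\Big|\leq z\sqrt{PM}. \tag{A2}
$$

Adding the three contributions gives

$$
\langle\hat K\rangle/z\leq q+3P+2\sqrt{PM}.
$$

This also holds if $\langle\hat N_0\rangle>M/2$, because then $q+P>M/2$ and $\langle\hat K\rangle/z\leq N<q+2P$.

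For $u\geq4$, it follows that

$$
-\beta\langle\hat H\rangle\leq\frac q2+\sqrt{PM}-\frac52P\leq\frac q2+\frac M{10}.
$$

For every $u$ we have $-\beta E_0\leq N/2$, and $-\beta E_0$ is convex in $u$. Interpolating between $u=0$ and $u=4$ gives

$$
-\frac{\beta E_0}{N}\leq
\begin{cases}
0.5-0.1u+0.15u(v-1),&u\leq4,\\
0.1+0.6(v-1),&u\geq4.
\end{cases} \tag{A3}
$$

### 2. The insulating state

Let $u\geq4$. Denote by $e_n$ the lowest eigenvalue of $\beta\hat H$ for $n$ bosons on the $M$ sites, and by $\psi_n$ its eigenvector. By the Perron-Frobenius theorem, $\psi_n$ has positive Fock amplitudes. We show that

$$
e_n-e_{n-1}<0.72\quad(1\leq n\leq M),\qquad\langle\psi_M|\hat P|\psi_M\rangle\leq\frac M{20}. \tag{A4}
$$

The first inequality locates the lower edge of the Mott lobe, which is familiar from mean-field theory [8] and from rigorous expansions [9]. We derive it directly because we need explicit constants. The starting point is

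$$
\begin{aligned}
[a_i,\beta\hat H]&=u\,n_ia_i-\frac xz\sum_{j\sim i}a_j,\\
[c_i,\beta\hat H]&=\frac xz\sum_{j\sim i}\Big[\big(|1\rangle\langle1|-|0\rangle\langle0|\big)_i\,a_j-\sqrt2\,|0\rangle\langle2|_i\,a_j^\dagger\Big].
\end{aligned} \tag{A5}
$$

Put $\mu=e_n-e_{n-1}$, and define

$$
\phi=\sum_i\langle\psi_{n-1}|a_i|\psi_n\rangle>0,\qquad\chi=\sum_i\langle\psi_{n-1}|c_i|\psi_n\rangle.
$$

Entry by entry in the Fock basis, $n_ia_i\geq a_i-c_i$, and the square bracket on the right of Eq. (A5) is at most $a_j$. Taking matrix elements between the two positive states and summing over $i$ gives

$$
\mu\phi\geq u(\phi-\chi)-x\phi,\qquad\mu\chi\leq x\phi.
$$

If $\mu=0.72$, the second inequality gives $\chi\leq25\phi/36$. The first then gives $\mu\geq13/18>0.72$, a contradiction. Since $\mu$ is continuous in $x$ and vanishes at $x=0$ for $n\leq M$, it stays below $0.72$.

Now take expectation values in $\psi_M$. Since $e_M\leq0$, we have $uP\leq xM$. Thus $\langle\hat N_0\rangle\leq P\leq M/8$, and Eq. (A2) applies. The variational principle for the vectors $d_i\psi_M$ gives

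$$
\sum_i\langle d_i^\dagger[d_i,\beta\hat H]\rangle\leq(e_M-e_{M-1})\langle\hat N_2\rangle\leq1.44P.
$$

By Eq. (A5), $d_i^\dagger|0\rangle=0$, and the positivity of $\psi_M$, the left side is

$$
\begin{aligned}
2uP-\frac xz\sum_i\sum_{j\sim i}\big\langle d_i^\dagger(1+|1\rangle\langle1|_i)a_j\big\rangle
&\geq2uP-\frac{2x}z\sum_i\sum_{j\sim i}\langle d_i^\dagger a_j\rangle\\
&\geq8P-2P-\sqrt{PM}.
\end{aligned}
$$

Hence $4.56\sqrt P\leq\sqrt M$, which completes the proof of Eq. (A4).

### 3. Entropy of the holes

We next prove that

$$
S_{\min}\geq0.8\,q\qquad(u\geq4,\ 1\leq q\leq M/20). \tag{A6}
$$

The essential point is that $0.8>\ln2$, so each hole costs more than one bit.

Write $\psi_M$ in first quantization and trace out its first $q$ particles. This leaves a state $\sigma$ of $N$ bosons. The partial trace multiplies the kinetic energy by $N/M$ and the interaction energy by $N(N-1)/[M(M-1)]\leq N/M$. Equation (A3) at unit filling gives $-e_M\leq M/10$, and Eq. (A4) gives $e_M\leq e_N+0.72q$. Therefore

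$$
\operatorname{Tr}(\sigma\beta\hat H)\leq\frac NMe_M\leq e_M+\frac q{10}\leq e_N+0.82q.
$$

The Gibbs variational principle now yields

$$
S_{\min}\geq S(\sigma)-0.82q. \tag{A7}
$$

To bound $S(\sigma)$, measure all positions in $\psi_M$. Let $Y=(y_1,\dots,y_q)$ be the positions of the removed particles. Let $X=(n_i)$ be the occupations of all $M$ particles, and $X'$ those of the remaining $N$. Holevo's theorem [10] states that the mutual information between the label of an ensemble and any measurement on it is at most the entropy of the average state. With $\mathsf H$ the Shannon entropy, it gives

$$
S(\sigma)\geq\mathsf H(Y)-\mathsf H(Y|X')\geq\mathsf H(Y|X)-q\,\mathsf H(y_1|X').
$$

Given $X$, Bose symmetry makes $Y$ a uniform sample of $q$ particles without replacement. Hence $\Pr(Y|X)\leq N^{-q}\prod_kn_{y_k}$, and

$$
\mathsf H(Y|X)\geq q\,(\ln N-\mathbb E\ln n_{y_1}).
$$

We bound $\mathsf H(y_1|X')$ by the cross-entropy with a trial distribution. It gives weight $64$ to each site that is empty in $X'$ and weight $1$ to the others. The mean number of such empty sites is at most $P+q\leq M/10$, where $P$ refers to $\psi_M$. The mean total weight is thus at most $7.3M$. If $n_{y_1}=1$, the site $y_1$ is empty in $X'$. Jensen's inequality therefore gives

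$$
\mathsf H(y_1|X')\leq\ln(7.3M)-\Pr(n_{y_1}=1)\ln64.
$$

Combining these estimates,

$$
\frac{S(\sigma)}q\geq\ln\frac{64N}{7.3M}-\frac1M\,\mathbb E\sum_{i:\,n_i\geq2}n_i\ln(64n_i).
$$

For $n\geq2$ we have $\ln(64n)\leq(n-1)\ln128$. The subtracted term is thus at most $(2P/M)\ln128\leq0.1\ln128$. Since $N/M\geq0.95$,

$$
\frac{S(\sigma)}q\geq\ln\frac{60.8}{7.3}-0.1\ln128>1.63.
$$

Inserting this in Eq. (A7) proves Eq. (A6).

### 4. Thermal entropy

In the maximally mixed state, $\langle\hat K\rangle=0$ and $P=N(N-1)/(M+1)$. For $M\geq N$, Jensen's inequality thus gives $\ln Z\geq\ln\Omega(M)-uN$. Equation (10) follows from $S=\ln Z+\beta\langle\hat H\rangle\geq\ln Z-xN$.

The same expression for $S$ shows that every Gibbs state obeys

$$
uP\leq S-\ln Z+N/2. \tag{A8}
$$

At $M=N$ we have $Z\geq1$ and $S<N\ln4$, so $P\leq2N/u$. At this filling, also $\hat P=\frac12\sum_i(n_i-1)^2$. The variational inequality $S\leq\lambda P+\ln\operatorname{Tr}e^{-\lambda\hat P}$ with $\lambda=2\ln u$ then gives

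$$
\frac SN\leq\frac{4\ln u}u+\ln\sum_{k\geq-1}u^{-k^2}.
$$

For $u\geq2$ the sum is at most $1+3/u$, which proves Eq. (11).

Finally, fix $u>0$ and let $N\to\infty$, $v\to1$, and $x\to0$. Put $p(n)=n(n-1)/2$. By Eq. (A1) and the equivalence of ensembles for independent sites,

$$
\frac{\ln Z}N\to f(u)=\min_\nu\Big[\nu+\ln\sum_{n\geq0}e^{-\nu n-up(n)}\Big].
$$

In the minimizing single-site distribution,

$$
f''(u)=\operatorname{Var}p-\frac{\operatorname{Cov}(p,n)^2}{\operatorname{Var}n}>0,
$$

because $p$ is not affine in $n$. The convex functions $\lambda\mapsto N^{-1}\ln\operatorname{Tr}e^{-\lambda\beta\hat H}$ converge to the differentiable function $f(\lambda u)$, so their derivatives converge too. Hence $S/N\to s(u)=f(u)-uf'(u)$, and $s'(u)=-uf''(u)<0$.

## Appendix B: General dependence on the lattice size and interactions

### 1. Proof of Eq. (7)

For $M\leq N$, Eq. (2) and $S_{\min}\geq0$ give

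$$
\ln\Omega(M)-S_{\min}\leq\ln\Omega(N)-(N-M)\ln2, \tag{B1}
$$

which implies Eq. (7).

For larger lattices, we bound $Z_0$ by adding atoms one at a time. Let $w=\min(e^{-u},1/3)$ and $\alpha=1-2w$. Every integer $n\geq0$ satisfies $(n+1)w^n\geq1-\alpha n$. Indeed, this is an equality for $n=0,1$, it reads $(1-w)(1-3w)\geq0$ for $n=2$, and its right side is nonpositive for $n\geq3$. With $Z_0^{(k)}$ the sum over configurations $X$ of $k$ atoms, we get

$$
(k+1)Z_0^{(k+1)}=\sum_Xe^{-uP(X)}\sum_i(n_i+1)e^{-un_i}\geq(M-\alpha k)Z_0^{(k)}.
$$

Since $\Omega(M)=\prod_{k=0}^{N-1}(M+k)/N!$, it follows for $v>\alpha$ that

$$
\ln\frac{\Omega(M)}{Z_0}\leq\sum_{k=0}^{N-1}\ln\frac{M+k}{M-\alpha k}\leq N\,\Gamma(v,\alpha),\qquad
\Gamma(v,\alpha)=\int_0^1\ln\frac{v+t}{v-\alpha t}\,dt.
$$

The last step uses that the integrand increases with $t$. By Eq. (A1),

$$
R\equiv\frac{\ln\Omega(M)-S_{\min}}N\leq\Gamma(v,\alpha)-\frac{\beta E_0}N. \tag{B2}
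$$

The function $\Gamma$ is convex and decreasing in $v$, and increasing in $\alpha$. Also,

$$
\Gamma(v,1)=(v+1)\ln(v+1)-2v\ln v+(v-1)\ln(v-1),
$$

so $\Gamma(4/3,1)<0.844$ and $\Gamma(1.05,1)<1.220$. Note that $\ln4-1/50>1.366$. Four cases cover all $v>1$.

**(i) $v\geq4/3$.** Using $-\beta E_0\leq N/2$, we get $R<1.344$.

**(ii) $1\leq v\leq4/3$ and $u\leq4$.** Insert the first line of Eq. (A3) in Eq. (B2). The resulting bound is convex in $v$, so it suffices to check the endpoints. At $v=4/3$ it is below $1.344$. At $v=1$ it equals

$$
\ln4-\theta(y)+0.5-0.1u,\qquad\theta(y)=\frac y{e^y-1},\qquad y=\max(u,\ln3)-\ln2.
$$

We need $\theta\geq0.52-0.1u$. For $u\leq\ln3$, we have $\theta=2\ln(3/2)>0.81$. For $\ln3\leq u\leq4$, the convex function $\theta$ lies above its tangent at $y=3$, which gives

$$
\theta\geq0.496-0.1131y\geq0.574-0.1131u\geq0.52-0.1u.
$$

Thus $R\leq\ln4-1/50$.

**(iii) $1.05\leq v\leq4/3$ and $u\geq4$.** Here $R\leq\Gamma(v,1)+0.1+0.6(v-1)$. This convex function is below $1.350$ and $1.144$ at the two endpoints.

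**(iv) $1<v\leq1.05$ and $u\geq4$.** Equations (2) and (A6) give

$$
\ln\Omega(M)-S_{\min}\leq\ln\Omega(N)+q\ln2-0.8q\leq\ln\Omega(N)-\frac q{10}.
$$

This proves Eq. (7). ∎

### 2. Small particle numbers

It remains to prove Eq. (9) for $2\leq N\leq210$ and $x\leq1/50$. Equation (B1) covers $M\leq N$. For $M>N$ we have $Z_0\geq\binom MN$, and the ratio

$$
\frac{\Omega(M)}{\binom MN}=\prod_{k=0}^{N-1}\frac{M+k}{M-k}
$$

decreases with $M$. Its value at $M=N+1$ gives

$$
\ln\Omega(M)-S_{\min}\leq\ln\Omega(N)-\ln\frac{N+1}2+xN.
$$

The inequality $\ln[(N+1)/2]\geq N/50$ holds at $N=2$ and $N=210$, and by concavity in between. Equation (9) follows from Eqs. (5) and (6). ∎

### 3. Proof of Result 2

Write $M=M_f$. By Eqs. (5) and (6), the hypothesis implies that both $R$, evaluated at C, and $S_D/N$ are at least $\ln4-\epsilon$. Equation (7) then gives $|M-N|\leq10\epsilon N$. Together with Eq. (B1), this gives $0.998\leq v\leq1.01$.

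Suppose that $U_i\leq4T_h$. For $v\geq1$, case (ii) gives $R\leq\ln4-0.02$. For $0.998\leq v<1$, we have $\alpha<0.964$ and

$$
-\partial_v\Gamma\leq\int_0^1\frac{dt}{0.998-0.964t}<4.
$$

The bound of case (ii) thus exceeds its value at $v=1$ by at most $0.008$, so $R\leq\ln4-0.012$. Both cases contradict $R\geq\ln4-\epsilon$.

Suppose next that $U_f\geq4T_h$, and consider state D. There is a configuration with $\max(N-M,0)$ pairs, so $\ln Z\geq-0.002uN$. Equation (2) gives $S_D<1.4N$, and Eq. (A8) then gives $P<0.48N$.

The entropy is at most the Shannon entropy of the occupations. This in turn is at most their cross-entropy with independent Poisson variables of mean one. Using $n!\leq2^{n(n-1)/2}$, we obtain

$$
S_D\leq M+\sum_i\langle\ln n_i!\rangle\leq M+P\ln2<1.35N,
$$

which contradicts $S_D\geq N(\ln4-\epsilon)$.

Finally, $Q_h<NT_h\ln4$ gives $\eta\geq(1-\epsilon/\ln4)\,\eta_C\geq(1-\epsilon)\,\eta_C$. ∎
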